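\documentclass[11pt]{amsart}
\usepackage{a4,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\MM}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathbf H}
\newcommand{\KK}{\mathbf K}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
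\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\dist}{dist}

\title[Prescribing entries in an adjoint orbit]{A sharp threshold for prescribing\\ entries in an adjoint orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over a fixed finite field, we obtain an asymptotic formula for the number of $n\times n$ matrices that lie in a given conjugacy class and have prescribed entries. The positions and values of these entries are arbitrary, provided that no row or column contains more than $(\frac12-\eps)n$ of them. The class is arbitrary, provided that no eigenspace has dimension exceeding a small multiple of $n$. The relative error is exponentially small, and the constant $\frac12$ is best possible. The formula comes from a local limit theorem for the conjugacy class of a random matrix with independent entries, which also covers almost all supports of any positive density and entries from a restricted alphabet. For example, every monic polynomial of large degree over $\mathbb F_p$ is the characteristic polynomial of the expected number of zero--one matrices.
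\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Fix a prime power $q$ and put $[n]=\{1,\ldots,n\}$. We study how a conjugacy class of $\MM_n(\Fq)$ meets an affine coordinate subspace when $n$ is large. Our notation for this intersection is that of Ram~\cite{Ram}.

\begin{definition}
Let $S\subseteq[n]\times[n]$ be a set of \emph{free} positions, and let $\varphi$ assign an element of $\Fq$ to each remaining position. For a conjugacy class $\CC\subseteq\MM_n(\Fq)$, the number of matrices in $\CC$ that agree with $\varphi$ outside $S$ is denoted $N(\CC;S;\varphi)$.
\end{definition}

\begin{problem}[{\cite[Problem 1.3]{Ram}}]\label{prob:main}
Find $N(\CC;S;\varphi)$ for general $\CC$, $S$ and $\varphi$.
\end{problem}

If the prescribed entries behaved like independent conditions, the answer would be $|\CC|\,q^{|S|-n^2}$. This prediction can fail completely.

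\begin{example}\label{eg:sharp}
Prescribe zeros in all positions $(i,j)$ with $j\le n/2<i$. No row or column has more than $\lceil n/2\rceil$ prescribed entries. Every completion is block triangular, so $N(\CC;S;\varphi)=0$ whenever $\CC$ has irreducible characteristic polynomial.
\end{example}

Exact answers to Problem~\ref{prob:main} are known for supports with a large symmetry group. The case in which whole columns are prescribed is solved in~\cite{Ram} by a Hall scalar product. Hessenberg spaces, ad-nilpotent ideals and incidence algebras are treated by Abreu, Nigro and Ram~\cite{ANR}, Gagnon~\cite{Gagnon}, and Mallahi-Karai, Ram and Salmasian~\cite{MRS}. For a general support even the number of invertible matrices need not be a polynomial in $q$ (Stembridge~\cite{Stembridge}; see also Belkale and Brosnan~\cite{BB}). It is therefore natural to look for an asymptotic answer.

Deciding whether the count is nonzero is already a classical matrix completion problem. Over an arbitrary field and for arbitrary positions, Hershkowitz~\cite{Hershkowitz} determined when $2n-3$ entries can be prescribed together with the eigenvalues, and Zaballa~\cite{Zaballa} treated $n$ entries together with the characteristic polynomial. The theorems of Friedland~\cite{Friedland} and of Helton, Rosenthal and Wang~\cite{HRW} allow many more prescribed entries, but they require an algebraically closed field.

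A third line of work concerns matrices with independent nonuniform entries. Their cokernels, eigenvalues and primary components have been studied by Wood~\cite{Wood}, Luh, Meehan and Nguyen~\cite{LMN}, Eberhard~\cite{Eberhard}, Cheong and Yu~\cite{CY} and Shen~\cite{Shen1,Shen2}, and in the presence of prescribed zeros by Kang, Lee and Yu~\cite{KLY}. Over a fixed field, such results describe the rational canonical form at irreducible polynomials of small degree. They do not determine the probability of a single class, which is of order $q^{-n}$ or smaller.

We show that the prediction is correct up to the threshold set by Example~\ref{eg:sharp}. Let $\gm(\CC)$ be the largest geometric multiplicity of an eigenvalue of $\CC$ over $\overline{\mathbb F}_q$.

\begin{theorem*}[Theorem~\ref{thm:half} below]
For each $\eps>0$ there is $c=c(q,\eps)>0$ with the following property. Suppose that at most $(\frac12-\eps)n$ entries are prescribed in each row and in each column, and that some diagonal entry is free. Then, for every $\varphi$ and every class $\CC$ with $\gm(\CC)\le cn$,
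\[
N(\CC;S;\varphi)=|\CC|\,q^{|S|-n^2}\bigl(1+O(q^{-cn})\bigr).
\]
\end{theorem*}

In particular, almost $n^2/2$ entries can be prescribed together with an arbitrary characteristic polynomial. The theorem is a special case of a result that allows far more prescribed entries when they are well distributed, and that does not require the free entries to be uniform. For a set $S$ of positions write $S_i=\{j:(i,j)\in S\}$ and $S^j=\{i:(i,j)\in S\}$.

\begin{definition}\label{def:admissible}
Let $|M|=|N|=h$. A set $S\subseteq M\times N$ is \emph{$\eps$-expanding} if
\begin{enumerate}
\item[(E1)] $|S\cap(I\times J)|\ge\eps|I||J|$ for all $I\subseteq M$ and $J\subseteq N$ with $|I|+|J|\ge(1-\eps)h$;
\item[(E2)] $|S_i\cap S_{i'}|\ge\eps h$ and $|S^j\cap S^{j'}|\ge\eps h$ for all $i,i'\in M$ and $j,j'\in N$.
\end{enumerate}
A set $S\subseteq[n]\times[n]$ of off-diagonal positions is \emph{$\eps$-admissible} if it is $\eps$-expanding and
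\begin{enumerate}
\item[(E3)] $|S_i\cap S^j|\ge\eps n$ for all $i,j\in[n]$.
\end{enumerate}
A random element $a$ of $\Fq$ is \emph{$\eps$-balanced} if $|\EE\chi(a)|\le1-\eps$ for every nontrivial additive character $\chi$. A random matrix is \emph{$\eps$-admissible} if its entries are independent and those in some $\eps$-admissible set of positions are $\eps$-balanced. The other entries may have any distribution; in particular they may be constant.
\end{definition}

\begin{theorem*}[Theorem~\ref{thm:main} below]
There is $c=c(q,\eps)>0$ such that, for every $\eps$-admissible random matrix $A$ and every class $\CC$ with $\gm(\CC)\le cn$,
\[
\PP(A\in\CC)=\frac{|\CC|}{q^{n^2}}\Bigl(q\,\PP(\tr A=\tr\CC)+O(q^{-cn})\Bigr).
\]
\end{theorem*}

This applies, for instance, to almost every support of density one percent, simultaneously for all prescriptions. It gives asymptotic versions of the formulas of Fine--Herstein~\cite{FH} and Gerstenhaber--Reiner~\cite{Gerstenhaber,Reiner} for zero--one matrices. It also shows that a random sign matrix has any given characteristic polynomial over $\mathbb Z$ with superexponentially small probability.

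The proof expands the indicator function of $\CC$ in additive characters $X\mapsto\psi(\tr BX)$. The scalar frequencies $B$ give the main term, and those within small rank of a scalar can be bounded one at a time. The remaining frequencies are in general too numerous for this, even with square-root cancellation. To handle them we regard $A$ as a large principal submatrix with a border of width proportional to $n$. We prove that, after a random change of basis in the submatrix, this bordered matrix has almost maximal entropy. The proof is an induction in which blocks of indices move from the border to the interior. Its main input is the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT}. Averaging over the corner of the border then turns the entropy bound into a saving of $q^{-cn^2}$.

Section~\ref{sec:prelim} collects facts on classes, supports and entropy. Section~\ref{sec:low} treats the frequencies of small rank. Section~\ref{sec:image} estimates the entropy of the image of a random vector under a random linear map, and Section~\ref{sec:border} applies this estimate to bordered matrices. Section~\ref{sec:high} treats the remaining frequencies and completes the proof. The applications are in Section~\ref{sec:applications}, and Section~\ref{sec:conclusion} lists some open questions.

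\section{Preliminaries}\label{sec:prelim}
Throughout, $q$ and $0<\eps\le\frac12$ are fixed, $\rho=1-\eps$, and $n$ is large. The positive constants $c,C$, which may change from line to line, and all implied constants depend only on $q$ and $\eps$ unless stated otherwise. Logarithms are to base $q$. We write $X_{IJ}$ for the submatrix with rows $I$ and columns $J$, and $\wt_\Lambda(v)$ for the number of nonzero coordinates of $v$ in the set $\Lambda$.

We use the following elementary facts freely. A uniformly random matrix has full rank with probability greater than $\frac14$. There are at most $q^{k(a+b)}$ matrices of size $a\times b$ and rank at most $k$. There is a function $\hh$, with $\hh(\gamma)\to0$ as $\gamma\to0$, such that a random vector in $\Fq^m$ of mean weight at most $\gamma m$ has entropy at most $\hh(\gamma)m$; in particular at most $q^{\hh(\gamma)m}$ vectors have weight at most $\gamma m$. An $\eps$-balanced variable lies in a given coset of a proper additive subgroup with probability at most $1-\eps/2$.

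\subsection{Conjugacy classes}
\begin{lemma}\label{lem:classes}
Every class satisfies $|\CC|\ge\frac14q^{n^2-n\gm(\CC)}$. The union of the classes with $\gm(\CC)\ge k$ has density at most $q^{Cn-k^2}$ in $\MM_n(\Fq)$.
\end{lemma}
\begin{proof}
Suppose that $\CC$ attaches the partition $\lambda(f)$ to the irreducible polynomial $f$, and put $z=\sum_f\deg f\sum_i\lambda'_i(f)^2$. Then $\gm(\CC)^2\le z\le n\gm(\CC)$. By Hall's formula (see~\cite[Sec.~2]{Ram}), the centralizer in $\GL_n(\Fq)$ has order between $2^{-n}q^z$ and $q^z$. A class is determined by its invariant factors, so there are at most $(2q)^n$ classes.
\end{proof}

\subsection{Admissible supports}
\begin{lemma}\label{lem:blocks}
Fix a positive integer $T$. If $n$ is large and $S$ is $\eps$-admissible, then $[n]$ contains $T$ disjoint \emph{blocks} of size $h=\lfloor n/T\rfloor$ with the following properties.
\begin{enumerate}
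\item The intersection of any two of the sets $S_1,\ldots,S_n,S^1,\ldots,S^n$ has at least $\eps h/2$ elements in each block.
\item If $M$ and $N$ are unions of equally many blocks, then $S\cap(M\times N)$ is $\eps/8$-expanding.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ be small in terms of $T$ and $\eps$. By the weak regularity lemma of Frieze and Kannan~\cite{FK}, there is a partition of $[n]$ into boundedly many cells such that $|S\cap(I\times J)|$ is always within $\gamma n^2$ of a fixed bilinear form, with coefficients in $[0,1]$, in the sizes of the intersections of $I$ and $J$ with the cells. Choose the blocks at random. By Hoeffding's inequality, with high probability (1) holds and each block contains a proportion $1/T$ of each cell, up to $o(n)$ elements.

It remains to check (E1) in (2). Let $r=|M|$, $I\subseteq M$, $J\subseteq N$ and $|I|+|J|\ge(1-\eps/8)r$. If $|J|\le\eps r/4$, then $|I|\ge(1-3\eps/8)r$, and (1) gives $|S^j\cap I|\ge\eps r/8$ for every $j$. The case $|I|\le\eps r/4$ is symmetric. Otherwise choose $I',J'\subseteq[n]$ meeting each cell in $n/r$ times as many elements as $I,J$ do, up to $o(n)$. Applying (E1) to $I',J'$ gives $|S\cap(I\times J)|\ge\eps|I||J|-3\gamma n^2\ge\eps|I||J|/8$.
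\end{proof}

The next lemma is a stability form of Hall's marriage condition for subspaces. We use the metric $\dist(E,F)=\dim(E+F)-\dim(E\cap F)$.

\begin{lemma}\label{lem:hall}
Let $S\subseteq M\times N$ be $\eps$-expanding, with $|M|=|N|=h$. Given subspaces $F_i$ $(i\in M)$ and $E_j$ $(j\in N)$ of a finite-dimensional vector space, put
\[
\Delta=\sum_i\dim F_i-\sum_j\dim E_j+\frac3{\eps h}\sum_{(i,j)\in S}\dim\frac{E_j+F_i}{F_i}.
\]
Then one of the $E_j$, say $E$, satisfies $\sum_i\dist(F_i,E)+\sum_j\dist(E_j,E)\le C\Delta$. In particular $\Delta\ge0$.
\end{lemma}
\begin{proof}
Write $f_i=\dim F_i$, $e_j=\dim E_j$ and $x_{ij}=\dim((E_j+F_i)/F_i)\ge\max(e_j-f_i,0)$. For all $I\subseteq M$ and $J\subseteq N$ we have
\[
h-|I|-|J|+\frac2{\eps h}|S\cap(I\times J)|\ge\frac\eps h\bigl(|I||J|+|I^c||J^c|\bigr).
\]
This is clear if $|I|+|J|<(1-\eps)h$. Otherwise it follows from (E1), because $h(h-|I|-|J|)=|I^c||J^c|-|I||J|$. Take $I=\{i:f_i<t\}$ and $J=\{j:e_j\ge t\}$ and sum over $t\ge1$. Since $\dist(F_i,E_j)=f_i-e_j+2x_{ij}$, we obtain
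\[
\Delta\ge\frac\eps h\sum_{i,j}|f_i-e_j|+\frac1{\eps h}\sum_{(i,j)\in S}x_{ij}\ge\frac\eps h\sum_j\pi_j,\qquad\text{where }\pi_j=\sum_{i\in S^j}\dist(F_i,E_j).
\]
Let $E=E_{j_0}$, where $\pi_{j_0}$ is minimal. Averaging the triangle inequality over $i\in S^j\cap S^{j_0}$ gives $\dist(E_j,E)\le2\pi_j/(\eps h)$. Averaging it over $j\in S_i$ gives $\dist(F_i,E)\le(\eps h)^{-1}\sum_{j\in S_i}(\dist(F_i,E_j)+\dist(E_j,E))$. Now sum over $j$ and $i$.
\end{proof}

\subsection{Entropy}
All random variables take finitely many values, and $\HH$ denotes Shannon entropy. If $Y$ takes values in an $\Fq$-vector space $V$, its \emph{deficiency} given $\alpha$ is
\[
\dfc(Y\mid\alpha)=\dim V-\HH(Y\mid\alpha).
\]
Let $\KK(Y\mid\alpha\,\|\,\nu)$ be the mean Kullback--Leibler divergence of the conditional law of $Y$ given $\alpha$ from a measure $\nu$, which may depend on $\alpha$. This quantity obeys the chain rule. It does not increase when $\alpha$ is replaced by a function of $\alpha$ that still determines $\nu$, or when $Y$ and $\nu$ are pushed forward by the same map. We also have
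\begin{equation}\label{eq:gibbs}
\EE f(Y)\le\KK(Y\,\|\,\nu)+\log\EE_\nu q^f,\qquad \PP(Y\in G)\le\frac{\KK(Y\,\|\,\nu)+1}{\log(1/\nu(G))}.
\end{equation}

\begin{theorem}[Gowers, Green, Manners and Tao]\label{thm:pfr}
Let $X$ take values in an $\Fq$-vector space, let $\tilde X$ be an independent copy of $X$, and put $\delta=\HH(X-\tilde X)-\HH(X)\ge0$. There is an additive subgroup $H$ with
\[
\HH(X\bmod H)\le C\delta\qquad\text{and}\qquad\log|H|\le\HH(X)+C\delta.
\]
\end{theorem}

Indeed, \cite[Thm.~1.3]{GGMT} provides $H$ such that the Ruzsa distance from $X$ to the uniform distribution on $H$ is at most $C\delta$. This distance equals $\HH(X\bmod H)+\frac12(\log|H|-\HH(X))$. Both bounds follow, since $\HH(X)\le\HH(X\bmod H)+\log|H|$.

\section{Frequencies of small rank}\label{sec:low}
Fix a nontrivial additive character $\psi$ of $\Fq$. For a random matrix $A$ put $\phi_A(B)=\EE\,\psi(\tr BA)$, and write $\phi_\CC$ when $A$ is uniform on $\CC$. The \emph{level} of $B$ is $\ell(B)=\min_{\lambda\in\Fq}\rk(B-\lambda)$. Our first estimate is an elementary additive counterpart of the character bounds of Guralnick, Larsen and Tiep~\cite{GLT}.

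\begin{lemma}\label{lem:orbit}
If $\ell(B)=s\le n/2$, then $|\phi_\CC(B)|\le16\,q^{3s^2-s(n-\gm(\CC))}$.
\end{lemma}
\begin{proof}
We may assume that $B=U_0V_0$, where $U_0$ is $n\times s$, $V_0$ is $s\times n$, and both have rank $s$. The pairs $(U,V)$ of rank $s$ with $VU=V_0U_0$ form a single $\GL_n(\Fq)$-orbit of size at least $q^{2ns-s^2}/16$, as one sees by moving $U$ to $\binom I0$. Hence $\phi_\CC(B)$ is the mean of $\psi(\tr VXU)$ over these pairs, for any fixed $X\in\CC$.

Detect the equation $VU=V_0U_0$ by averaging additive characters indexed by $Q\in\MM_s(\Fq)$. Detect surjectivity of $V$ by M\"obius inversion over the subspaces $Y\subseteq\Fq^s$ containing its image; the M\"obius coefficients have total absolute value at most $q^{2s^2}$. If $\dim Y=t$, the sum of $\psi(\tr V(XU-UQ))$ over all $V$ with image in $Y$ is $q^{nt}$ when $XU=UQ$ on $Y$, and is zero otherwise.

The matrices $U$ with $XU=UQ$ on $Y$ correspond to the $\Fq[x]$-homomorphisms from $\Fq[x]^s/(x-Q)Y[x]$ to $\Fq^n$, on which $x$ acts as $X$. The first module has rank $s-t$, and its torsion has dimension at most $t$. Since $\dim\ker f(X)\le\gm(\CC)\deg f$ for each nonzero polynomial $f$, there are at most $q^{n(s-t)+t\gm(\CC)}$ such $U$. The whole sum is therefore at most $q^{2s^2+ns+s\gm(\CC)}$ in absolute value.
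\end{proof}

Lemma~\ref{lem:orbit} saves about $q^{ns}$, so we need the total weight of the frequencies of rank $s$ to be smaller than this. The next proof combines Wood's notion of depth~\cite{Wood} with a container argument in the style of Kleitman and Winston~\cite{KW}.

\begin{proposition}\label{prop:lowcount}
Let $A$ be an $n\times n$ matrix with independent entries that are $\eps$-balanced on an $\eps$-expanding set $S$. Then, for $1\le s\le cn$,
\[
\sum_{\rk B=s}|\phi_A(B)|\le\sum_{\rk B=s}\rho^{\wt_S(B)}\le q^{(1-c)ns}.
\]
\end{proposition}
\begin{proof}
The first inequality holds because $|\phi_A(B)|\le\rho^{\wt_S(B^{\mathsf T})}$. For the second, choose $L$ large, then $\gamma$ small, and then assume that $s/n$ is sufficiently small. The constants $c,C$ in the argument do not depend on these choices.

Write $B_{ij}=u_i\cdot v_j$, where each of the families $(u_i)$ and $(v_j)$ spans $\Fq^s$. At the cost of a factor $n^{2s}q^{2s^2}$, fix bases $(u_i^0)_{i\in I_0}$ and $(v_j^0)_{j\in J_0}$ contained in these families. Put $\varrho=\rho^{1/3}$ and
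\[
a_i(u)=\varrho^{\#\{j\in J_0\cap S_i\,:\,u\cdot v_j^0\ne0\}},\qquad b_j(v)=\varrho^{\#\{i\in I_0\cap S^j\,:\,u_i^0\cdot v\ne0\}}.
\]
Then $\rho^{\wt_S(B)}\le\varrho^{\wt_S(B)}\prod_ia_i(u_i)\prod_jb_j(v_j)$, and we sum the right side over all families $(u_i)$ and $(v_j)$.

For a subspace $E\subseteq\Fq^s$ let $\kappa_j(E)$ be the rank on $E$ of the linear forms $u_i^0$ with $i\in I_0\cap S^j$. The sum of $b_j$ over any coset of $E$ is at most $q^{\dim E-c\kappa_j(E)}$. Some $\dim E$ of the forms $u_i^0$ are independent on $E$, and each index lies in at least $\eps n$ of the sets $S^j$. Hence $\sum_j\kappa_j(E)\ge\eps n\dim E$. The same statements hold for $a_i$ and the rank $\kappa'_i(E)$ defined by the $v_j^0$ with $j\in J_0\cap S_i$.

\emph{The sum over $(v_j)$.} Fix $(u_i)$ and put $\tau=\lfloor\gamma n/s\rfloor$. Let $E_j$ be a subspace maximizing
\[
\tau\dim E-\#\{i\in S^j:u_i\notin E^\perp\},
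\]
and let $X_j=\{i\in S^j:u_i\notin E_j^\perp\}$. Comparison with $E=0$ gives $|X_j|\le\gamma n$. For every $E\supseteq E_j$, at least $\tau\dim(E/E_j)$ of the vectors $u_i$ with $i\in S^j\setminus X_j$ lie outside $E^\perp$. This is the condition in Edmonds' base packing theorem~\cite{Edmonds} for these vectors to contain $\tau$ disjoint bases of $E_j^\perp$. By H\"older's inequality,
\[
\sum_{v\in\Fq^s/E_j}\varrho^{\#\{i\in S^j\setminus X_j\,:\,u_i\cdot v\ne0\}}\le(1+q\varrho^\tau)^s\le q^{\gamma s}.
\]
Thus the sum over $(v_j)$ contributes at most $q^{\gamma ns}\prod_jq^{\dim E_j-c\kappa_j(E_j)}$.

\emph{The sum over $(u_i)$.} Given a set $N_1$ of columns, let $F_i$ be the sum of the $E_j$ with $j\in N_1$ and $i\in S^j\setminus X_j$. Then $u_i\in F_i^\perp$. Starting from the empty set, add a column to $N_1$ as long as this increases $\sum_i\dim F_i$ by more than $ns/L$. At the end $|N_1|\le L$ and
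\[
\sum_{(i,j)\in S}\dim\frac{E_j+F_i}{F_i}\le(L^{-1}+\gamma)n^2s.
\]
Take $\Delta$ and $E$ from Lemma~\ref{lem:hall}. Comparing $E_j$ with $E$ and $F_i^\perp$ with $E^\perp$ gives
\[
\sum_j\kappa_j(E_j)+\sum_i\kappa'_i(F_i^\perp)\ge\max(\eps ns-C\Delta,\,0).
\]
Also $\sum_i\dim F_i-\sum_j\dim E_j\ge\Delta-C(L^{-1}+\gamma)ns$. Whatever the value of $\Delta\ge0$, it follows that
\[
\sum_j\bigl(\dim E_j-c\kappa_j(E_j)\bigr)\le\sum_i\bigl(\dim F_i+c\kappa'_i(F_i^\perp)\bigr)-c'ns
\]
for a constant $c'=c'(q,\eps)>0$. For a fixed family $(F_i)$, the sum of $\prod_ia_i(u_i)$ over $u_i\in F_i^\perp$ is at most $\prod_iq^{s-\dim F_i-c\kappa_i'(F_i^\perp)}$. Each family therefore contributes at most $q^{(1-c'+\gamma)ns}$. The family is determined by $(j,E_j,X_j)_{j\in N_1}$, so there are at most $(1+nq^{s^2+\hh(\gamma)n})^L\le q^{ns/L}$ families. The proposition follows.
\end{proof}

\begin{corollary}\label{cor:low}
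There is $c_0>0$ such that, if $A$ is $\eps$-admissible and $\gm(\CC)\le c_0n$, then
\[
\sum_{1\le\ell(B)\le c_0n}|\phi_A(B)|\,|\phi_\CC(B)|\le q^{-c_0n}.
\]
\end{corollary}
\begin{proof}
Adding a scalar to $B$ does not change $\wt_S(B)$. By Lemma~\ref{lem:orbit} and Proposition~\ref{prop:lowcount}, level $s$ contributes at most $16q^{1-(c-4c_0)ns}$. Take $c_0=c/6$.
\end{proof}

\begin{corollary}\label{cor:corank}
Let $A$ be as in Proposition~\ref{prop:lowcount}. For each $\gamma>0$ there is $c_\gamma>0$ such that $\PP(\dim\ker A\ge\gamma n)\le q^{-c_\gamma n^2}$ for large $n$.
\end{corollary}
\begin{proof}
Let $s=\lfloor\min(c,\gamma/2)n\rfloor$. An $s$-dimensional subspace $U$ lies in $\ker A$ with probability $q^{-ns}\sum_{\operatorname{im}B\subseteq U}\phi_A(B)$. A matrix $B$ of rank $t$ occurs for at most $q^{n(s-t)}$ subspaces $U$. By Proposition~\ref{prop:lowcount}, the expected number of $s$-dimensional subspaces of $\ker A$ is at most $s+1$. If $\dim\ker A\ge\gamma n$, there are at least $q^{s^2}$ of them.
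\end{proof}

\section{The entropy of a random linear image}\label{sec:image}
Let $Z:\Fq^\Lambda\to V$ be a random linear map and let $b$ be a random vector with balanced coordinates. We show that $Zb$ has almost full entropy unless some quotient of $Z$ is almost deterministic. For a subspace $E\subseteq V^*$, let $Z_E$ be the map $E\to(\Fq^\Lambda)^*$ given by $f\mapsto fZ$.

\begin{definition}
Let $\ex_\kappa(Z\mid\alpha)$ be the supremum of $\EE\dim E$ over all random subspaces $E\subseteq V^*$, coupled with $(Z,\alpha)$ in any way, for which $\HH(E,Z_E\mid\alpha)\le\kappa n^2$.
\end{definition}

\begin{lemma}\label{lem:growth}
For all $\eta,\kappa>0$ there is $\theta>0$ such that the following holds for large $n$. Let $|\Lambda|,\dim V\le n$, let $\mu$ be a product of $\eps$-balanced measures on $\Fq^\Lambda$, and suppose that $\KK(b\mid Z,\alpha\,\|\,\mu)\le\theta n$. Then
\[
\dfc(Zb\mid\alpha,b)\le\ex_\kappa(Z\mid\alpha)+\eta n.
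\]
\end{lemma}
\begin{proof}
Choose a large integer $t$ and put $w=2^t$. Then choose $\sigma$ small in terms of $t$, and put $\theta=\sigma^2$.

\emph{Step 1: splitting $b$.} Consider the following auxiliary model. Take independent samples $b^0,\ldots,b^w$ from $\mu$. For each $1\le a\le w$, mark every coordinate independently with probability $\sigma$, and let $u_a$ equal $b^a-b^0$ on the marked coordinates and zero elsewhere. Given $b^0$, the $u_a$ are independent with a common law $\nu$. Let $\nu_i$ be its $2^i$-fold convolution power.

The event that no coordinate is marked twice has probability at least $q^{-Cw^2\sigma^2n}$. Conditionally on it, $b^0+\sum_au_a$ has law $\mu$. Given our vector $b$, sample the pair $(b^0,\sum_au_a)$ from this conditioned model subject to its sum being $b$, independently of $(Z,\alpha)$. We obtain a decomposition $b=b^0+u$ with
\[
\KK(u\mid Z,\alpha_0\,\|\,\nu_t)\le K:=Cw^2\sigma^2n,\qquad\text{where }\alpha_0=(\alpha,b^0,Zb^0).
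\]

For $0\le i\le t$, a \emph{pair of order $i$} consists of random variables $\zeta$ and $x\in\Fq^\Lambda$, coupled with $(Z,\alpha_0)$, such that $\zeta$ takes at most $q^{2(t-i)n}$ values and
\[
\KK(x\mid Z,\alpha_0,\zeta\,\|\,\nu_i)\le2^{t-i}K.
\]
By \eqref{eq:gibbs}, such an $x$ has mean weight at most $wK+Cw\sigma n$. Since $\sigma$ is small,
\begin{equation}\label{eq:sparse}
\HH(x)\le n/t.
\end{equation}
Let $D_i$ be the supremum of $\dfc(Zx\mid\alpha_0,\zeta)$ over pairs of order $i$. The vector $u$ with constant $\zeta$ is a pair of order $t$, so
\begin{equation}\label{eq:top}
\dfc(Zb\mid\alpha,b)\le\dfc(Zu\mid\alpha_0,u)\le D_t+n/t.
\end{equation}

\emph{Step 2: finding a subgroup.} Let $(\zeta,z)$ have order $i+1$, and put $D=\dfc(Zz\mid\alpha_0,\zeta)$. Write $z=x+y$ by sampling $(x,y)$ from $\nu_i\otimes\nu_i$ conditioned on its sum. Let $y'$ be a conditionally independent copy of $y$ given $(Z,\alpha_0,\zeta,x)$. By the chain rule,
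\[
\KK(x,y,y'\mid Z,\alpha_0,\zeta\,\|\,\nu_i^{\otimes3})\le2^{t-i}K.
\]
Put $X=Zx$, $Y=Zy$ and $Y'=Zy'$. Then $((\zeta,Y'),y)$ and $((\zeta,Y',Y),x)$ are pairs of order $i$. With $\alpha_1=(\alpha_0,\zeta,Y')$ and $\alpha_2=(\alpha_1,Y)$ we therefore have
\[
\HH(Y\mid\alpha_1),\ \HH(X\mid\alpha_2)\ge\dim V-D_i.
\]
Both $X+Y$ and $X+Y'$ are distributed like $Zz$ given $(\alpha_0,\zeta)$, so
\[
\HH(X+Y\mid\alpha_1),\ \HH(X\mid\alpha_1)\le\dim V-D.
\]

We now argue as in Tao's entropic Balog--Szemer\'edi--Gowers lemma~\cite{Tao}. Let $\tilde X$ be a conditionally independent copy of $X$ given $\alpha_2$. Each of $(X,\tilde X)$ and $(X+Y,\tilde X+Y)$ determines $X-\tilde X$, and together they determine $(X,\tilde X,Y)$. Submodularity gives
\[
\HH(X-\tilde X\mid\alpha_1)\le4(\dim V-D)-\HH(Y\mid\alpha_1)-2\HH(X\mid\alpha_2),
\]
and hence
\[
0\le\HH(X-\tilde X\mid\alpha_2)-\HH(X\mid\alpha_2)\le4(D_i-D).
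\]
In particular $D_{i+1}\le D_i$. Since $0\le D_i\le n$, we can choose $i$ and $(\zeta,z)$ so that $D_i-D\le2n/t$. Apply Theorem~\ref{thm:pfr} for each value of $\alpha_2$. This gives a subgroup $H\subseteq V$, determined by $\alpha_2$, with
\begin{equation}\label{eq:subgroup}
\HH(Zx\bmod H\mid\alpha_2)\le Cn/t,\qquad\EE\log[V:H]\ge D_t-Cn/t.
\end{equation}

\emph{Step 3: $Z$ is almost deterministic modulo $H$.} Let $G_0\subseteq\Fq^\Lambda$ be a subgroup of index at least $q^{n/t}$. Membership in a given coset of $G_0$ confines each of at least $n/t$ coordinates, given the preceding ones, to a coset of a proper subgroup of $\Fq$. Hence $\nu$, and so also $\nu_i$, gives every coset of $G_0$ mass at most $(1-\sigma\eps/2)^{n/t}$.

With probability at least $1-1/t$, the law of $x$ given $(Z,\alpha_2)$ has divergence at most $twK=Ctw^3\sigma^2n$ from $\nu_i$. In that case \eqref{eq:gibbs} shows that it gives mass at most $\frac12$ to every such $G_0$, because $\sigma$ is small. Take $Cn$ conditionally independent copies of $x$ given $(Z,\alpha_2)$, and let $G$ be the group they generate. A chain of subgroups of $\Fq^\Lambda$ has length $O(n)$, so $\EE\log[\Fq^\Lambda:G]\le3n/t$ if $C$ is large.

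By \eqref{eq:sparse} and \eqref{eq:subgroup}, these copies and their images in $V/H$ have joint entropy at most $Cn^2/t$ given $\alpha_2$. They determine the additive map $Z\bmod H$ on $G$, and this map has at most $q^{Cn\log[\Fq^\Lambda:G]}$ extensions to $\Fq^\Lambda$. Since $\HH(\alpha_2\mid\alpha)=O(tn)$, we conclude that
\[
\HH(H,\,Z\bmod H\mid\alpha)\le Cn^2/t\le\kappa n^2.
\]
There are $[V:H]$ forms $f\in V^*$ for which $\psi\circ f$ is trivial on $H$. For each of them $Z\bmod H$ determines $\psi\circ fZ$, and hence $fZ$. Taking $E$ to be their span shows that $\ex_\kappa(Z\mid\alpha)\ge\EE\log[V:H]$. The lemma now follows from \eqref{eq:top} and \eqref{eq:subgroup}.
\end{proof}

In the directions where $Z$ is deterministic, we still have the randomness of $b$. For a space $W$ of row vectors put
\[
\delta_\Lambda(W)=\log\sum_{v\in W}\rho^{\wt_\Lambda(v)}.
\]

\begin{proposition}\label{prop:image}
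For each $\eta>0$ there is $\theta>0$ such that the following holds for large $n$. Let $\Lambda\subseteq I\subseteq[n]$, and let $\mu$ be a product measure on $\Fq^I$ whose factors in $\Lambda$ are $\eps$-balanced. Let $g$ be a random automorphism of $\Fq^I$, with restriction $Z$ to $\Fq^\Lambda$, and suppose that $\KK(b\mid g,\alpha\,\|\,\mu)\le\theta n$. Then there is a random space $E$ of row vectors such that
\[
\HH(E,Z_E\mid\alpha)\le\eta n^2\qquad\text{and}\qquad\dfc(gb\mid\alpha)\le\EE\,\delta_\Lambda(Eg)+\eta n.
\]
\end{proposition}
\begin{proof}
Put $\eta'=\eta/4$. Among the numbers $\kappa=3^{-i}\eta$ with $1\le i\le\lceil1/\eta'\rceil$, one satisfies $\ex_{3\kappa}(Z\mid\alpha)\le\ex_\kappa(Z\mid\alpha)+\eta'n$. Take $\theta\le\eta'$ small enough for Lemma~\ref{lem:growth} to apply with $\eta'$ and each of these values of $\kappa$. Choose $E$ with $\HH(E,Z_E\mid\alpha)\le\kappa n^2$ and $\EE\dim E\ge\ex_\kappa(Z\mid\alpha)-\eta'n$. We may take $E$ conditionally independent of $(g,b)$ given $(Z,\alpha)$.

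Write $b=b'+b''$, with $b'$ supported on $\Lambda$ and $b''$ off $\Lambda$, and put $\alpha^*=(\alpha,E,Z_E,b'',gb'')$. By the chain rule, Lemma~\ref{lem:growth} applies to $Z,\alpha^*,b'$. As $\HH(\alpha^*\mid\alpha)\le2\kappa n^2$, it gives
\[
\dfc(gb\mid\alpha^*,b')\le\ex_{3\kappa}(Z\mid\alpha)+\eta'n\le\EE\dim E+3\eta'n.
\]
Let $y$ record the values of the forms in $E$ at $gb$. For fixed $E$ and $g$, Fourier inversion shows that under $\mu$ each value of $y$ has probability at most $q^{\delta_\Lambda(Eg)-\dim E}$. Therefore
\[
\HH(y\mid\alpha,E,g)\ge\EE\dim E-\EE\,\delta_\Lambda(Eg)-\theta n.
\]
Since $y$ is determined by $(\alpha^*,b')$, we have $\HH(gb\mid\alpha)\ge\HH(y\mid\alpha,E,g)+\HH(gb\mid\alpha^*,b')$. The result follows.
\end{proof}

\section{Bordered matrices}\label{sec:border}
For disjoint sets $I,J\subseteq[n]$, which we call the \emph{interior} and the \emph{border}, the group $\GL_I=\GL(\Fq^I)$ acts on triples of matrices by
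\[
g\cdot(X_{II},X_{IJ},X_{JI})=(gX_{II}g^{-1},\,gX_{IJ},\,X_{JI}g^{-1}).
\]
The corner $X_{JJ}$ is not part of the triple. The goal of this section is the following transference theorem.

\begin{theorem}\label{thm:border}
There is $\beta_0=\beta_0(q,\eps)>0$ with the following property. For each $\delta>0$ and each sufficiently large $T$ there is $\theta>0$ such that the following holds for large $n$. Let $A$ be $\eps$-admissible, with blocks as in Lemma~\ref{lem:blocks}. Let $J$ be a possibly empty union of at most $\beta_0T$ blocks, and let $I=[n]\setminus J$. If $\BB$ is a $\GL_I$-invariant set of triples of density at most $q^{-\delta n^2}$, then
\[
\PP\bigl((A_{II},A_{IJ},A_{JI})\in\BB\bigr)\le q^{-\theta n^2}.
\]
\end{theorem}

Say that $(I,J)$ has \emph{type $(a,b)$} if $J$ is a union of $b$ blocks, and $I$ consists of $a$ other blocks together with the fewer than $T$ indices that lie in no block. We write $m=|I|$ and $r=|J|$. None of the constants $c,C,c_1,\gamma,\beta$ below depends on $T$.

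\subsection{A contraction inequality}
Let $(I,J)$ have type $(a,b)$ with $1\le b\le\beta a$, where $\beta$ is a small constant. Fix blocks $M\subseteq I$ and $N\subseteq J$. Put $\eps_0=\eps/8$ and $\eps_1=\eps_0^3/2$, and for $j,j'\in N$ define
\[
\Lambda_j=S^j\cap I,\qquad J(j,j')=\{i\in J:|S_i\cap\Lambda_j\cap\Lambda_{j'}|\ge\eps_1m\}.
\]
Lemma~\ref{lem:blocks} gives $J(j,j)=J$. For $i\in J$ and $j,j''\in N$ it also gives
\[
\sum_{j'\in N}|S_i\cap\Lambda_j\cap\Lambda_{j'}|\,|S_i\cap\Lambda_{j''}\cap\Lambda_{j'}|=\sum_{\substack{l\in S_i\cap\Lambda_j\\ l'\in S_i\cap\Lambda_{j''}}}|S_l\cap S_{l'}\cap N|\ge\eps_0^3m^2h.
\]
Consequently
\begin{equation}\label{eq:middle}
\#\{j'\in N:i\in J(j,j')\cap J(j',j'')\}\ge\eps_1h.
\end{equation}

Let $\gamma$ be a small constant and let $k\ge1$. A $J\times I$ matrix $P$ is \emph{$k$-typical} if the following holds for all $j,j'\in N$: the row vectors $\lambda\in\Fq^J$ with $\wt_{\Lambda_j\cap\Lambda_{j'}}(\lambda P)\le\gamma m$, when restricted to $J(j,j')$, span a space of dimension less than $k$.

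\begin{lemma}\label{lem:typical}
If $\gamma$ and $\beta$ are small enough and $A$ is $\eps$-admissible, then $A_{JI}$ fails to be $k$-typical with probability at most $n^2q^{-cmk}$.
\end{lemma}
\begin{proof}
Fix $j,j'$, vectors $\lambda_1,\ldots,\lambda_k$ that are independent on $J(j,j')$, and values of weight at most $\gamma m$ for the $\lambda_tA_{JI}$ on $\Lambda_j\cap\Lambda_{j'}$. There are at most $n^2q^{(\beta+\hh(\gamma))mk}$ choices. Pick $k$ indices in $J(j,j')$ on which the $\lambda_t$ are independent. Given the other rows of $A_{JI}$, these $k$ rows are determined on $\Lambda_j\cap\Lambda_{j'}$. This has probability at most $(1-\eps/2)^{\eps_1mk}$.
\end{proof}

We fix such a value of $\gamma$.

\begin{lemma}\label{lem:contract}
There is $c_1>0$ such that the following holds for all sufficiently small $\beta$. Let $P$ be $k$-typical, with row space $R$. Then $\dim R\ge r-k$, and any spaces of row vectors $W_j\supseteq R$ $(j\in N)$ and $F_l\supseteq R$ $(l\in M)$ satisfy
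\[
\sum_{j\in N}\delta_{\Lambda_j}(W_j)\le(1-c_1)\sum_{l\in M}\dim\frac{F_l}R+\frac Ch\sum_{(l,j)\in S\cap(M\times N)}\dim\frac{W_j+F_l}{F_l}+Chk.
\]
\end{lemma}
\begin{proof}
For $W\supseteq R$ put $\omega_j(W)=\dim W|_{\Lambda_j}-\dim R|_{\Lambda_j}$, where the bar denotes restriction to a set of coordinates. We first prove two inequalities:
\begin{align}
\delta_{\Lambda_j}(W)&\le\dim(W/R)-c\,\omega_j(W)+Ck,\label{eq:gain}\\
\frac1h\sum_{j\in N}\omega_j(W)&\ge c\dim(W/R)-Ck.\label{eq:spread}
\end{align}

\emph{Proof of \eqref{eq:gain}.} By typicality with $j'=j$, the space $R$ has a subspace of dimension at least $r-k$ whose nonzero vectors all have weight greater than $\gamma m$ on $\Lambda_j$. In particular $\dim R\ge r-k$. Let $\Lambda',\Lambda''$ be independent random subsets of $\Lambda_j$, each omitting every element independently with probability $\sqrt\rho$. Then
\[
q^{\delta_{\Lambda_j}(W)}=\EE\,q^{\dim W-\dim W|_{\Lambda'\cup\Lambda''}}.
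\]
Except with probability $q^r\rho^{\gamma m/2}$ we have $t_1:=\dim W|_{\Lambda'}\ge r-k$. Put $t_2=\dim W|_{\Lambda_j}\ge r-k+\omega_j(W)$. Given $\Lambda'$, there are $t_2-t_1$ further coordinates, each of which raises the dimension by one if it belongs to $\Lambda''$. With $\vartheta=\sqrt\rho+(1-\sqrt\rho)/q\in(1/q,1)$, the conditional expectation is thus at most $q^{\dim W-t_1}\vartheta^{t_2-t_1}$. Since $\dim W\le\dim(W/R)+r$, we obtain
\[
q^{\delta_{\Lambda_j}(W)}\le q^{\dim(W/R)+k}\bigl(\vartheta^{\omega_j(W)}+q^{2r}\rho^{\gamma m/2}\bigr).
\]
For small $\beta$ the last term is at most $\rho^{\gamma m/4}$. As $\omega_j(W)\le m$, this proves \eqref{eq:gain}.

\emph{Proof of \eqref{eq:spread}.} Write $\omega_j=\omega_j(W)$ and let $\bar\omega$ be the mean of these numbers. Let $K_j$ consist of the vectors in $W$ that vanish on $\Lambda_j$. Then $K_j+R$ has codimension $\omega_j$ in $W$. Fix $j,j''$ and put $Y=K_j\cap(K_{j''}+R)$, which has codimension at most $\omega_{j''}$ in $K_j$. Choose a linear map $\lambda:Y\to\Fq^J$ with $v-\lambda(v)P\in K_{j''}$ for all $v\in Y$. Choose also a set $J_0$ of $\rk\lambda$ coordinates onto which $\lambda(Y)$ projects surjectively.

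Let $j'\in N$ and $v\in Y\cap(K_{j'}+R)$, so that $v=\lambda'P$ on $\Lambda_{j'}$ for some $\lambda'$. Then $\lambda'P$ vanishes on $\Lambda_j\cap\Lambda_{j'}$, and $(\lambda(v)-\lambda')P$ vanishes on $\Lambda_{j'}\cap\Lambda_{j''}$. By typicality, the restrictions of these vectors $\lambda(v)$ to $J(j,j')\cap J(j',j'')$ lie in a space of dimension at most $2k$. The vectors $v$ in question form a subspace of codimension at most $\omega_{j'}$ in $Y$. Hence
\[
|J_0\cap J(j,j')\cap J(j',j'')|\le\omega_{j'}+2k.
\]
Averaging over $j'$ and using \eqref{eq:middle} gives $\eps_1\rk\lambda\le\bar\omega+2k$. Since $\ker\lambda\subseteq K_{j''}$,
\[
\dim K_j|_{\Lambda_{j''}}\le\omega_{j''}+(\bar\omega+2k)/\eps_1.
\]
Every coordinate belongs to at least $\eps_0h$ of the sets $\Lambda_{j''}$. The mean of the left side over $j''$ is therefore at least $\eps_0\dim K_j\ge\eps_0(\dim(W/R)-\omega_j)$. Averaging over $j$ proves \eqref{eq:spread}.

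To finish, apply Lemma~\ref{lem:hall} to $S\cap(M\times N)$ and the spaces $F_l/R$ and $W_j/R$. It gives $\Delta\ge0$ and a space $W\supseteq R$ with $\sum_j\dist(W_j,W)\le C\Delta$. Put $e=\sum_j\dim(W_j/R)$. Applying \eqref{eq:spread} to $W$ gives $\sum_j\omega_j(W_j)\ge ce-C\Delta-Chk$. Inequality \eqref{eq:gain} remains true when its constant $c$ is decreased. For a suitable $c_1\le\frac12$ we therefore get
\[
\sum_j\delta_{\Lambda_j}(W_j)\le(1-c_1)e+\tfrac12\Delta+Chk\le(1-c_1)(e+\Delta)+Chk.
\]
The definition of $\Delta$ completes the proof.
\end{proof}

We fix $\beta\le c_1/2$ small enough for both lemmas.

\subsection{The entropy recursion}
Fix $T$. Consider a sequence of $\eps$-admissible laws $\mu$ with $n\to\infty$, together with their blocks and with events of $\mu$-probability $q^{-o(n^2)}$. For the rest of this section, $A$ has the law $\mu$ conditioned on this event. Thus $\KK(A\,\|\,\mu)=o(n^2)$. With $g$ uniform in $\GL_I$ and independent of $A$, put
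\[
\Sigma(I,J)=g\cdot(A_{II},A_{IJ},A_{JI}),\qquad D(I,J)=\dfc(\Sigma(I,J)).
\]
Let $d(a,b)=\limsup_nh^{-2}\max D(I,J)$, where the maximum is over pairs of type $(a,b)$.

\begin{proposition}\label{prop:recursion}
For $a\ge1$ we have $d(a,0)\le d(a-1,1)+2$. For $1\le b\le\beta a$ we have
\[
(2-c_1)\,d(a,b)\le d(a,b-1)+(1-c_1)\,d(a-1,b+1)+2.
\]
\end{proposition}
\begin{proof}
Let $(I,J)$ have type $(a,b)$ and write $\Sigma=\Sigma(I,J)$.

\emph{Step 1: moving a block to the border.} Let $M\subseteq I$ be a block and put $\Sigma'=\Sigma(I\setminus M,J\cup M)$. Let $U$ consist of the columns of $g$ indexed by $M$, and $U'$ of the rows of $g^{-1}$ indexed by $M$. The pair $(U,U')$ carries the same information as the coset $g\,\GL_{I\setminus M}$. Write $g$ as a coset representative times an independent uniform element of $\GL_{I\setminus M}$. This shows that
\[
\HH(\Sigma,U,U')=\HH(\Sigma',A_{MM},A_{JM},A_{MJ})+\log[\GL_I:\GL_{I\setminus M}].
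\]
The last term is at least $2mh-h^2-2$. Under $\mu$ the variables $\Sigma'$, $A_{JM}$ and $A_{MJ}$ are independent. Hence their joint entropy falls short of the sum of their entropies by at most $\KK(A\,\|\,\mu)=o(n^2)$. Define
\begin{align*}
X&=h(m-r)+\HH(A_{JM})-\HH(U\mid\Sigma),\\
X'&=h(m-r)+\HH(A_{MJ})-\HH(U'\mid\Sigma).
\end{align*}
Subadditivity now gives $\HH(\Sigma)\ge\HH(\Sigma')+X+X'+2hr-h^2-o(n^2)$. The spaces containing $\Sigma$ and $\Sigma'$ differ in dimension by $2hr+h^2$, so
\begin{equation}\label{eq:absorb}
D(I,J)+X+X'\le D(I\setminus M,J\cup M)+2h^2+o(n^2).
\end{equation}
If $J=\emptyset$, then $X,X'\ge0$, and the first assertion follows.

\emph{Step 2: adding a block to the border.} Suppose that $1\le b\le\beta a$, and let $N\subseteq J$ be a block. Starting from $\Sigma(I,J\setminus N)$, formed with the same $g$, reveal the columns $gA_{Ij}$ for $j\in N$ one at a time, and then the rows $A_{jI}g^{-1}$. Let $\alpha_j$ be the information available just before the column $gA_{Ij}$ is revealed. By the chain rule,
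\[
D(I,J)-D(I,J\setminus N)=Y+Y',\qquad Y=\sum_{j\in N}\dfc(gA_{Ij}\mid\alpha_j),
\]
where $Y'$ is the corresponding sum for the rows. We claim that
\begin{equation}\label{eq:add}
Y\le(1-c_1)X+o(n^2),\qquad Y'\le(1-c_1)X'+o(n^2).
\end{equation}
Together with \eqref{eq:absorb}, this gives the second assertion. The hypotheses are invariant under transposition, and the two inequalities have the same proof, so we treat the first.

Knowing $(g,\alpha_j)$ amounts to knowing $g$ and the entries of $A$ used before column $j$. The conditional divergences of the columns $A_{Ij}$ from their laws under $\mu$ therefore sum to $o(n^2)$. So Proposition~\ref{prop:image} applies to all but $o(n)$ indices $j$, with $\Lambda=\Lambda_j$ and with $\eta$ tending to zero slowly. It gives random spaces $E_j$, which we realize on one probability space; for the remaining $j$ put $E_j=0$. Let $\zeta_j$ record $E_j$ and the values of its elements on the columns $ge_l$ with $l\in\Lambda_j$. Let $R$ be the row space of $A_{JI}$, and put $W_j=R+E_jg$. Since $\Sigma$ determines $\alpha_j$,
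\[
\max_j\HH(\zeta_j\mid\Sigma)=o(n^2),\qquad Y\le\sum_{j\in N}\EE\,\delta_{\Lambda_j}(W_j)+o(n^2).
\]

For a deterministic set $N_1\subseteq N$ and $l\in M$ put $F_l=R+\sum_{j\in N_1\cap S_l}W_j$. Let $L\to\infty$ slowly. Build $N_1$ by adding an index as long as this increases $\EE\sum_l\dim F_l$ by more than $hn/L$. Then $|N_1|\le L$, so $\zeta=(\zeta_j)_{j\in N_1}$ satisfies $\HH(\zeta\mid\Sigma)=o(n^2)$. Moreover
\[
\frac1h\,\EE\sum_{(l,j)\in S\cap(M\times N)}\dim\frac{W_j+F_l}{F_l}\le\frac{hn}L=o(n^2).
\]
We conditioned on an event of probability $q^{-o(n^2)}$, so Lemma~\ref{lem:typical} provides $k=o(n)$ such that $A_{JI}$ is $k$-typical with probability $1-o(1)$. Lemma~\ref{lem:contract} now gives $\EE\dim R=r-o(n)$ and
\[
Y\le(1-c_1)\sum_{l\in M}\EE\dim(F_l/R)+o(n^2).
\]

On the other hand, $(\Sigma,\zeta)$ determines each space $F_lg^{-1}$, because $Rg^{-1}$ is the row space of $A_{JI}g^{-1}$. Together with $A_{JM}$, it also determines the value of every element of $F_lg^{-1}$ on $ge_l$. Thus $ge_l$ is confined to an affine subspace of codimension $\dim F_l$, and
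\[
\HH(U\mid\Sigma)\le\HH(\zeta\mid\Sigma)+\HH(A_{JM})+\sum_{l\in M}(m-\EE\dim F_l).
\]
This says that $X\ge\sum_l\EE\dim(F_l/R)-o(n^2)$, which proves \eqref{eq:add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:border}]
Since $(1-c_1)(1+\beta)<1$, there is a constant $z>1$ with $z^{-1}+(1-c_1)z^{1+\beta}\le2-c_1$. Put $C_1=2+\sup_{a\ge0}a^2z^{2-\beta a}$. We claim that
\[
d(a,b)\le C_1(2a+b)+(a+b)^2z^{b-\beta a}.
\]
For $b\ge\beta a$ this follows from the trivial bound $d(a,b)\le(a+b)^2$. For $b<\beta a$ it follows by induction on $2a+b$ from Proposition~\ref{prop:recursion}, using the choice of $C_1$ when $b=0$ and the choice of $z$ when $b\ge1$.

Put $\beta_0=\beta/4$. If $a+b=T$ and $b\le\beta_0T$, then $d(a,b)\le2C_1T+T^2z^{-\beta T/2}\le CT$. Suppose that $T>C/\delta$ and that the theorem fails for this $T$. Then there is a sequence of invariant sets $\BB$ of density at most $q^{-\delta n^2}$ and probability $q^{-o(n^2)}$. Condition on these events. By invariance $\Sigma(I,J)$ takes values in $\BB$, so $D(I,J)\ge\delta n^2$. This contradicts $D(I,J)\le(CT+o(1))h^2$.
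\end{proof}

\section{Frequencies of large rank}\label{sec:high}
For a function $F$ on $\MM_n(\Fq)$ write $F(X)=\sum_B\hat F(B)\psi(\tr BX)$, and let $\|F\|_2$ be its norm with respect to the uniform probability measure.

\begin{lemma}\label{lem:corner}
Let $K,L$ be disjoint sets of $r$ indices, with $r$ large, and let $B$ be uniform on a conjugacy class of level at least $4r$. Then $\rk B_{LK}\ge r/2$, except with probability $q^{-cr^2}$.
\end{lemma}
\begin{proof}
We have $B_{LK}=VB_0U$, where $B_0$ is fixed, $U$ is a uniform injection, and $V$ is a uniform surjection with $VU=0$. At the cost of a factor $16$ we may drop injectivity and surjectivity. Reveal the columns $u_1,\ldots,u_r$ of $U$. The vectors $u_t$ and $B_0u_t$ are dependent modulo the earlier $u_i$ and $B_0u_i$ with probability at most $(q+1)q^{-2r}$. Except with probability $q^{-cr^2}$ this happens at most $r/8$ times, and then $B_0U$ has rank at least $3r/4$ modulo the image of $U$. In that case $VB_0U$ has at least $3r/4$ independent uniform columns, and its rank is less than $r/2$ with probability at most $2^rq^{-r^2/8}$.
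\end{proof}

\begin{proposition}\label{prop:high}
For each $\eta>0$ there is $\theta>0$ such that the following holds for large $n$. If $A$ is $\eps$-admissible and $F$ is a class function with $\hat F(B)=0$ whenever $\ell(B)\le\eta n$, then
\[
|\EE F(A)|\le q^{-\theta n^2}\Bigl(\|F\|_2+\bigl(\EE|F(A)|^2\bigr)^{1/2}\Bigr).
\]
\end{proposition}
\begin{proof}
We may assume that $\|F\|_2=1$. Put $\xi=\min(\eta/4,\beta_0/2,1/20)$ and let $T$ be large. Let $K$ and $L$ be disjoint unions of $\lfloor\xi T\rfloor$ blocks each, so that $r=|K|=|L|$ lies between $\xi n/2$ and $\xi n$. Put $J=K\cup L$ and $I=[n]\setminus J$. Write $A=A^0+A^1$, where $A^1$ is supported on $K\times L$ and $A^0$ vanishes there. Define
\[
G(X)=\EE F(X+A^1),
\]
so that $G(A^0)=\EE[F(A)\mid A^0]$. We show that $G$ is small outside an invariant set of small density.

\emph{Step 1: the mean square of $G$.} For an $L\times K$ matrix $x$, let $Q(x)$ be the mean of $|G|^2$ on the slice $\{X:X_{LK}=x\}$. Let $F_y$ be the part of the Fourier expansion of $F$ with $B_{LK}=y$. The functions $F_y$ transform by distinct characters under translation in the block $K\times L$, so they are orthogonal on each slice. Hence
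\[
Q(x)=q^{r^2}\sum_yp(x,y)\,w(y),
\]
where $w(y)=|\EE\,\psi(\tr yA_{KL})|^2$ and $p(x,y)=\|F_y\mathbf 1_{X_{LK}=x}\|_2^2$. Here $p$ is a probability distribution. Since $F$ is a class function, $p$ is invariant under $(x,y)\mapsto(axb,ayb)$ for $a,b\in\GL_r(\Fq)$. Its second marginal is the law of $B_{LK}$ when $B$ has law $|\hat F(B)|^2$. By Lemma~\ref{lem:corner}, the pairs with $\rk y<r/2$ have mass at most $q^{-cr^2}$.

Let $\gamma$ be a small constant, and call $x$ \emph{good} if $\dim\ker x\le\gamma r$. If $\mu$ is the law of $A_{LK}$, the invariance of $p$ gives
\begin{equation}\label{eq:Q}
\sum_{x\text{ good}}\mu(x)Q(x)=\sum_{x\text{ good},\,y}p(x,y)\cdot q^{r^2}\,\EE_{a,b}\bigl[\mu(axb)\,w(ayb)\bigr].
\end{equation}
For good $x$ choose an invertible $\tilde x$ with $\rk(\tilde x-x)\le\gamma r$. The matrix $z=a\tilde xb$ is uniform on $\GL_r(\Fq)$ and independent of $a$. We have $\rk(z-axb)\le\gamma r$ and $ayb=Pz$, where $P=a(y\tilde x^{-1})a^{-1}$. Therefore
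\begin{equation}\label{eq:orbitavg}
q^{r^2}\,\EE_{a,b}\bigl[\mu(axb)\,w(ayb)\bigr]\le4\sum_{\rk Y\le\gamma r}\EE\,w\bigl(P(A_{LK}+Y)\bigr),
\end{equation}
with $P$ independent of $A$. The sum has at most $q^{2\gamma r^2}$ terms, each at most $1$.

We claim that each term is at most $q^{-cr^2}$ when $\rk y\ge r/2$. Put $r'=\lfloor\eps r/10\rfloor$. For $k\in K$ the set $N_k=S_k\cap S^k\cap L$ has at least $5r'$ elements. If $\rk(P-\lambda)<4r'$ for a scalar $\lambda$, then $\lambda\ne0$ and $\rk P_{N_kN_k}\ge r'$. Otherwise Lemma~\ref{lem:corner}, applied to two disjoint subsets of $N_k$, shows that $\rk P_{N_kN_k}\ge r'/2$ for all $k$, except with probability $q^{-cr^2}$.

Fix $P$ satisfying these rank bounds. The columns $v_k$ of $P(A_{LK}+Y)$ are independent, and $w(P(A_{LK}+Y))\le\prod_k\rho^{\wt_{N_k}(v_k)}$ because $N_k\subseteq S_k$. Choose an invertible submatrix of $P_{N_kN_k}$ of size $t\ge r'/2$. Because $N_k\subseteq S^k$, the corresponding $t$ coordinates of $v_k$ take any given value with probability at most $(1-\eps/2)^t$. For a small constant $\gamma'$ we get
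\[
\EE\rho^{\wt_{N_k}(v_k)}\le\rho^{\gamma't}+q^{\hh(\gamma')t}(1-\eps/2)^t\le q^{-cr},
\]
and the claim follows.

If $\gamma$ is small enough, \eqref{eq:Q} and \eqref{eq:orbitavg} now give $\sum_{x\text{ good}}\mu(x)Q(x)\le q^{-cr^2}$. By Lemma~\ref{lem:blocks} and Corollary~\ref{cor:corank}, $A_{LK}$ is good except with probability $q^{-cr^2}$. Markov's inequality gives $\delta>0$, independent of $T$, such that
\begin{equation}\label{eq:goodx}
\PP\bigl(Q(A_{LK})>q^{-5\delta n^2}\bigr)\le q^{-\delta n^2}.
\end{equation}

\emph{Step 2: fixing the corner.} Suppose that $Q(x)\le q^{-5\delta n^2}$. The set $\BB$ of matrices $X$ with $X_{LK}=x$ and $|G(X)|>q^{-\delta n^2}$ has density $\pi\le q^{-3\delta n^2}$ in its slice. It is invariant under conjugation by $\GL_I$, and by the matrices $1+Y$ with $Y$ supported on $K\times I$ or on $I\times L$, since these fix $A^1$ and preserve the block $X_{LK}$.

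The characters $\psi(\tr\Theta X)$ with $\Theta_{KL}=0$ form an orthonormal basis on the slice. Let $\Theta\ne0$ be such a frequency, supported on $J\times J$, and put $t=\max(\rk\Theta_{JK},\rk\Theta_{LJ})\ge1$. The two kinds of matrices $1+Y$ conjugate $\Theta$ to $\Theta-\Theta Y$ and $\Theta+Y\Theta$ respectively. So at least $q^{|I|t}$ frequencies have the same coefficient in $\mathbf 1_\BB$ as $\Theta$. By Parseval's identity this coefficient is at most $\sqrt\pi\,q^{-|I|t/2}$ in absolute value. There are at most $q^{6rt}$ such $\Theta$ for each $t$, and $|I|\ge18r$. Hence, among the matrices in the slice with any given corner $X_{JJ}$, the density of $\BB$ is at most
\[
\pi+\sqrt\pi\sum_{t\ge1}q^{-3rt}\le q^{-\delta n^2}.
\]

\emph{Step 3: transference.} The corner $A^0_{JJ}$ is independent of $(A_{II},A_{IJ},A_{JI})$. Take $T$ large enough for Theorem~\ref{thm:border} with this $\delta$, and apply that theorem for each value of the corner. Together with \eqref{eq:goodx}, it shows that $|G(A^0)|\le q^{-\delta n^2}$ outside an event of probability at most $q^{-\theta'n^2}$, for some $\theta'>0$. By the Cauchy--Schwarz inequality,
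\[
|\EE F(A)|=|\EE G(A^0)|\le q^{-\delta n^2}+q^{-\theta'n^2/2}\bigl(\EE|F(A)|^2\bigr)^{1/2}.\qedhere
\]
\end{proof}

We can now prove the local limit theorem.

\begin{theorem}\label{thm:main}
There is $c=c(q,\eps)>0$ such that, for every $\eps$-admissible random matrix $A$ and every conjugacy class $\CC\subseteq\MM_n(\Fq)$ with $\gm(\CC)\le cn$,
\[
\PP(A\in\CC)=\frac{|\CC|}{q^{n^2}}\Bigl(q\,\PP(\tr A=\tr\CC)+O(q^{-cn})\Bigr).
\]
\end{theorem}
\begin{proof}
Let $\Omega=q^{n^2}/|\CC|$ and $f=\Omega\mathbf 1_\CC$, so that $\hat f=\overline{\phi_\CC}$ and $\|f\|_2^2=\Omega$. Put $\eta=c_0^2/10$ and write $f=f_0+F$, where $f_0$ contains the frequencies of level at most $\eta n$. The scalar frequencies and Corollary~\ref{cor:low} give
\[
\EE f_0(A)=q\,\PP(\tr A=\tr\CC)+O(q^{-c_0n}).
\]

To apply Proposition~\ref{prop:high} we need a second moment. The class function $|f_0|^2$ involves only frequencies of level at most $2\eta n$. Writing $\CC_X$ for the class of $X$, we have
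\[
\EE|f_0(A)|^2=q^{-n^2}\sum_X|f_0(X)|^2u(X),\qquad u(X)=\sum_{\ell(B)\le2\eta n}\phi_A(B)\overline{\phi_{\CC_X}(B)}.
\]
If $\gm(\CC_X)\le c_0n$, then $|u(X)|\le q+1$ by Corollary~\ref{cor:low}. The other $X$ have density at most $q^{Cn-c_0^2n^2}$ by Lemma~\ref{lem:classes}, and counting frequencies gives $|f_0|^2|u|\le q^{8\eta n^2+3}$ everywhere. Thus $\EE|f_0(A)|^2\le(q+1)\Omega+1$, and so $\EE|F(A)|^2\le C\Omega^2$.

Proposition~\ref{prop:high} and Lemma~\ref{lem:classes} now give
\[
|\EE F(A)|\le C\Omega q^{-\theta n^2}\le Cq^{n\gm(\CC)-\theta n^2}.
\]
Take $c=\min(c_0,\theta/2)$.
\end{proof}

\section{Applications to matrix enumeration}\label{sec:applications}
\subsection{Prescribed entries in a conjugacy class}
\begin{theorem}\label{thm:half}
For each $\eps>0$ there is $c=c(q,\eps)>0$ with the following property. Suppose that $S$ contains a diagonal position, and that each row and each column has at most $(\frac12-\eps)n$ positions outside $S$. Then, for every $\varphi$ and every class $\CC$ with $\gm(\CC)\le cn$,
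\begin{equation}\label{eq:count}
N(\CC;S;\varphi)=|\CC|\,q^{|S|-n^2}\bigl(1+O(q^{-cn})\bigr).
\end{equation}
The condition on rows and columns may be replaced by the condition that the off-diagonal part of $S$ is $\eps$-admissible.
\end{theorem}
\begin{proof}
Under the first condition, the off-diagonal part of $S$ is $\eps/2$-admissible for large $n$. Indeed, each of its rows and columns has at least $(\frac12+\eps)n-1$ elements, which gives (E2) and (E3). In (E1) the larger of $I$ and $J$ has at least $(\frac12-\frac\eps4)n$ elements, so every row or column has at least $\eps n/2$ elements in it.

Now apply Theorem~\ref{thm:main} to the matrix that is uniform on $S$ and equal to $\varphi$ elsewhere. Its trace is uniformly distributed.
\end{proof}

\begin{remark}
Example~\ref{eg:sharp} shows that $\frac12$ cannot be increased. Some bound on $\gm(\CC)$ is needed, since the right side of \eqref{eq:count} can be far smaller than $1$ for small classes. Conditions of the kind in Definition~\ref{def:admissible} are needed as well. A zero rectangle $I\times J$ with $|I|+|J|>n$ forces the determinant to vanish. If the diagonal is zero and one of $a_{ij},a_{ji}$ is zero for each pair, then the coefficient of $x^{n-2}$ in the characteristic polynomial vanishes.
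\end{remark}

For most supports the threshold is much higher.

\begin{corollary}
Fix $0<\sigma\le1$ and let each position belong to $S$ independently with probability $\sigma$. There is $c=c(q,\sigma)>0$ such that, with probability tending to $1$, formula \eqref{eq:count} holds simultaneously for all $\varphi$ and all $\CC$ with $\gm(\CC)\le cn$.
\end{corollary}
\begin{proof}
With high probability $S$ meets the diagonal and its off-diagonal part is $\sigma^2/4$-admissible. Indeed, Chernoff's inequality gives (E2) and (E3), and shows that all rows and columns have $(\sigma+o(1))n$ elements. The latter gives (E1) when $|I|$ or $|J|$ is at most $\sigma n/4$. For the other rectangles use Chernoff's inequality and a union bound.
\end{proof}

\subsection{Prescribed characteristic polynomial}
Let $f=\prod_if_i^{n_i}$ be monic of degree $n$, where the $f_i$ are distinct irreducible polynomials of degrees $d_i$. Write $\tr f$ for the sum of its roots. By the theorem of Gerstenhaber~\cite{Gerstenhaber} and Reiner~\cite{Reiner}, the proportion of matrices in $\MM_n(\Fq)$ with characteristic polynomial $f$ is
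\[
\mathfrak g(f)=q^{-n}\,\frac{(q^{-1};q^{-1})_n}{\prod_i(q^{-d_i};q^{-d_i})_{n_i}},\qquad\text{where }(t;t)_k=\prod_{j=1}^k(1-t^j).
\]

\begin{corollary}\label{cor:charpoly}
If $A$ is $\eps$-admissible, then for every monic $f\in\Fq[x]$ of degree $n$,
\[
\PP(\det(x-A)=f)=\mathfrak g(f)\Bigl(q\,\PP(\tr A=\tr f)+O(q^{-cn})\Bigr).
\]
In particular, if $S$ is as in Theorem~\ref{thm:half} and $n\ge n_0(q,\eps)$, then every prescription $\varphi$ has a completion with characteristic polynomial $f$.
\end{corollary}
\begin{proof}
Sum Theorem~\ref{thm:main} over the classes with characteristic polynomial $f$ and $\gm(\CC)\le cn$. The classes with $\gm(\CC)>cn$ have total density at most $q^{-c'n^2}$ by Lemma~\ref{lem:classes}. By Theorem~\ref{thm:border} with $J=\emptyset$, they contain $A$ with probability at most $q^{-\theta n^2}$. Both quantities are negligible, since $\mathfrak g(f)\ge q^{-n}/4$.
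\end{proof}

\subsection{Entries from a restricted alphabet}
\begin{corollary}
Fix a prime $p$. For every monic $f\in\mathbb F_p[x]$ of degree $n$, the number of zero--one matrices with characteristic polynomial $f$ over $\mathbb F_p$ is $2^{n^2}\mathfrak g(f)(1+O(p^{-cn}))$. In particular, the number of zero--one matrices that are nilpotent modulo $p$ is asymptotic to $2^{n^2}p^{-n}$.
\end{corollary}
\begin{proof}
Every nonconstant random element of $\mathbb F_p$ is $\eps$-balanced for some $\eps>0$. Apply Corollary~\ref{cor:charpoly}, noting that $p\,\PP(\tr A=\tr f)=1+O(\rho^n)$ and $\mathfrak g(x^n)=p^{-n}$.
\end{proof}

\begin{corollary}
Let the entries of $A\in\MM_n(\mathbb Z)$ be independent copies of a fixed nonconstant random integer. Then
\[
\lim_{n\to\infty}\ \sup_{f\in\mathbb Z[x]}\PP(\det(x-A)=f)^{1/n}=0.
\]
\end{corollary}
\begin{proof}
For every sufficiently large prime $p$ the entries are nonconstant modulo $p$. Over $\mathbb F_p$ we have $\mathfrak g(f)\le(2/p)^n$, so Corollary~\ref{cor:charpoly} bounds the upper limit by $2/p$.
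\end{proof}

\section{Conclusion}\label{sec:conclusion}
For admissible supports, the count in Problem~\ref{prob:main} depends to leading order only on the size of the class, the number of free positions and the trace. This complements the exact formulas of~\cite{Ram}, in which whole columns are prescribed and the similarity invariants of the prescription matter. Our constants are not explicit, and the argument requires $q$ to be fixed. We close with three questions that it leaves open.

\begin{question}
Suppose that $\gm(\CC)\le(1-\eps)n$ and that a diagonal entry is free. Is $N(\CC;S;\varphi)$ asymptotic to $|\CC|q^{|S|-n^2}$ whenever at most $(\frac12-\eps)(n-\gm(\CC))$ entries are prescribed in each row and column?
\end{question}

\begin{question}
Can the constants in Theorem~\ref{thm:half} be taken independent of $q$?
\end{question}

\begin{question}
How sparse can a random support be if every prescription is to have a completion with every characteristic polynomial?
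\end{question}

\begin{thebibliography}{99}
\bibitem{ANR} A.~Abreu, A.~Nigro and S.~Ram, \emph{Counting points on Hessenberg varieties over finite fields}, preprint, 2024.
\bibitem{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003), 147--188.
\bibitem{CY} G.~Cheong and M.~Yu, \emph{The distribution of the cokernel of a polynomial evaluated at a random integral matrix}, preprint, 2023.
\bibitem{Eberhard} S.~Eberhard, \emph{The characteristic polynomial of a random matrix}, Combinatorica 42 (2022), 491--527.
\bibitem{Edmonds} J.~Edmonds, \emph{Lehman's switching game and a theorem of Tutte and Nash-Williams}, J. Res. Nat. Bur. Standards 69B (1965), 73--77.
\bibitem{FH} N.~J.~Fine and I.~N.~Herstein, \emph{The probability that a matrix be nilpotent}, Illinois J. Math. 2 (1958), 499--504.
\bibitem{Friedland} S.~Friedland, \emph{Matrices with prescribed off-diagonal elements}, Israel J. Math. 11 (1972), 184--189.
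\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.
\bibitem{Gagnon} L.~Gagnon, \emph{A unipotent realization of the chromatic quasisymmetric function}, Algebra Number Theory 18 (2024).
\bibitem{Gerstenhaber} M.~Gerstenhaber, \emph{On the number of nilpotent matrices with coefficients in a finite field}, Illinois J. Math. 5 (1961), 330--333.
\bibitem{GGMT} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.
\bibitem{GLT} R.~M.~Guralnick, M.~Larsen and P.~H.~Tiep, \emph{Character levels and character bounds}, Forum Math. Pi 8 (2020), e2.
\bibitem{HRW} W.~Helton, J.~Rosenthal and X.~Wang, \emph{Matrix extensions and eigenvalue completions, the generic case}, Trans. Amer. Math. Soc. 349 (1997), 3401--3408.
\bibitem{Hershkowitz} D.~Hershkowitz, \emph{Existence of matrices with prescribed eigenvalues and entries}, Linear Multilinear Algebra 14 (1983), 315--342.
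\bibitem{KLY} D.~Y.~Kang, J.~Lee and M.~Yu, \emph{Random $p$-adic matrices with fixed zero entries and the Cohen--Lenstra distribution}, preprint, 2024.
\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. 41 (1982), 167--172.
\bibitem{LMN} K.~Luh, S.~Meehan and H.~H.~Nguyen, \emph{Some new results in random matrices over finite fields}, J. London Math. Soc. 103 (2021), 1209--1252.
\bibitem{MRS} K.~Mallahi-Karai, S.~Ram and H.~Salmasian, \emph{Counting matrices of prescribed Jordan type in incidence algebras}, arXiv:2611.21451.
\bibitem{Ram} S.~Ram, \emph{Enumerating matrices with prescribed entries in an adjoint orbit}, arXiv:2606.27497.
\bibitem{Reiner} I.~Reiner, \emph{On the number of matrices with given characteristic polynomial}, Illinois J. Math. 5 (1961), 324--329.
\bibitem{Shen1} J.~Shen, \emph{Universality of rational canonical form for random matrices over a finite field}, arXiv:2510.16225.
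\bibitem{Shen2} J.~Shen, \emph{Sharp threshold for universality of rational canonical forms over a finite field}, arXiv:2609.01413.
\bibitem{Stembridge} J.~R.~Stembridge, \emph{Counting points on varieties over finite fields related to a conjecture of Kontsevich}, Ann. Comb. 2 (1998), 365--385.
\bibitem{Tao} T.~Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010), 603--639.
\bibitem{Wood} M.~M.~Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. 141 (2019), 383--398.
\bibitem{Zaballa} I.~Zaballa, \emph{Existence of matrices with prescribed entries}, Linear Algebra Appl. 73 (1986), 227--280.
\end{thebibliography}
\end{document}
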